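\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Var}{\operatorname{Var}}

\title{Largest $k$-colourable Subgraphs in Direct Products\\ of Vertex-transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $t_k(G)$ be the smallest proportion of vertices whose deletion leaves a $k$-colourable graph. Zhang proved that
\[t_k(G\times H)=\min\{t_k(G),t_k(H)\}\]
for all vertex-transitive graphs $G$ and $H$ when $k=1$. For general $k$ this identity is a density version of Hedetniemi's conjecture. We determine the values of $k$ for which it holds, and those for which it holds up to a constant factor. For $k=2$ it is false, but
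\[\frac1{t_2(G\times H)}\leq\frac1{t_2(G)}+\frac1{t_2(H)}-1\]
for non-bipartite factors, so it is true within a factor of two. For every $k\geq3$ it fails by an unbounded factor. This includes $k=3$, where Hedetniemi's statement itself is true by the theorem of El-Zahar and Sauer.

\medskip
\noindent\emph{Key words:} direct product; vertex-transitive; induced $k$-colourable subgraph; odd cycle transversal; Hedetniemi's conjecture
\end{abstract}

\section{Introduction}

The direct product $G\times H$ of two finite graphs has vertex set $V(G)\times V(H)$, and $(a,x)$ is adjacent to $(b,y)$ when $ab\in E(G)$ and $xy\in E(H)$. Write $|G|$ for the number of vertices of $G$ and $\alpha_k(G)$ for the largest order of a $k$-colourable induced subgraph. Thus $\alpha_1$ is the independence number, and $\alpha_k(G)=|G|$ exactly when $\chi(G)\leq k$. A partial colouring of either factor lifts to the product, so
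$\alpha_k(G\times H)\geq\max\{\alpha_k(G)|H|,\alpha_k(H)|G|\}$.

\begin{problem}\label{exact}
For which $k$ is
\[\alpha_k(G\times H)=\max\{\alpha_k(G)|H|,\alpha_k(H)|G|\}\]
for every pair of vertex-transitive graphs?
\end{problem}

The case $k=1$ was asked by Tardif \cite{Tardif98}. For any $k$, the equality implies that $G\times H$ can be $k$-colourable only if a factor is, which is Hedetniemi's statement for these graphs. There is a weaker inequality with the same consequence. Put
\[t_k(G)=1-\frac{\alpha_k(G)}{|G|},\qquad
c_k=\inf\frac{t_k(G\times H)}{\min\{t_k(G),t_k(H)\}},\]
where the infimum is over vertex-transitive $G$ and $H$ that are not $k$-colourable. Then $0\leq c_k\leq1$, and Problem \ref{exact} asks when $c_k=1$.

\begin{problem}\label{approx}
For which $k$ is $c_k>0$?
\end{problem}

We recall what is known. Tardif's question has a positive answer.

\begin{theorem}[Zhang \cite{Zhang}]\label{zhang}
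If $G$ and $H$ are vertex-transitive, then
$\alpha_1(G\times H)=\max\{\alpha_1(G)|H|,\alpha_1(H)|G|\}$.
\end{theorem}

Zhu \cite{Zhu} developed the argument into a proof of the fractional version of Hedetniemi's conjecture. For two colours, it is elementary that a product is bipartite only if one of its factors is. For three colours there is a classical theorem.

\begin{theorem}[El-Zahar and Sauer \cite{ES}]\label{es}
If $G\times H$ is $3$-colourable, then $G$ or $H$ is $3$-colourable.
\end{theorem}

For arbitrary graphs, the corresponding statement was disproved by Shitov \cite{Shitov} for large $k$ and by Tardif \cite{Tardif23} for $k=4$. See \cite{Raanes,Zeiss} for recent work on its weak form and on its analogue for Shannon capacity. We use none of these counterexamples, and they have no bearing on $k=2,3$.

The closest earlier work on $\alpha_k$ is due to \v{S}pacapan, who conjectured the following inequality for all $k$.

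\begin{theorem}[\v{S}pacapan \cite{Spacapan}]\label{spa}
For $k=1,2$ and all graphs $G$ and $H$, we have $t_k(G\times H)\geq t_k(G)\,t_k(H)$.
\end{theorem}

This bound is quadratic, so it does not decide whether $c_2>0$. Our main result, together with Theorem \ref{zhang}, answers Problems \ref{exact} and \ref{approx} for every $k$.

\begin{theorem}\label{main}
The constants $c_k$ satisfy
\[c_1=1,\qquad \tfrac12\leq c_2<1,\qquad c_k=0\ \text{ for all }k\geq3.\]
\end{theorem}

The first equality is Theorem \ref{zhang}. The rest follows from three more precise statements.

\begin{theorem}\label{harm}
If $G$ and $H$ are vertex-transitive and not bipartite, then
\[\frac1{t_2(G\times H)}\leq\frac1{t_2(G)}+\frac1{t_2(H)}-1.\]
\end{theorem}

\begin{theorem}\label{two}
For every odd $\ell>10^4$ there is a vertex-transitive graph $G$ with
\[t_2(G\times C_\ell)<t_2(C_\ell)<t_2(G).\]
\end{theorem}

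\begin{theorem}\label{three}
For every $k\geq3$ there is a constant $K$ with the following property. For arbitrarily small $\tau>0$ there are vertex-transitive graphs $G$ and $H$ with $t_k(G)\geq\tau$, $t_k(H)\geq\tau$ and
\[
t_k(G\times H)\leq
\begin{cases}
K\tau/\sqrt{\log(1/\tau)}&\text{if }k=3,\\
K\tau^{k/(k-1)}&\text{if }k\geq4.
\end{cases}
\]
\end{theorem}

Graphs are simple unless a loop is mentioned. For a set $A$ of vertices, $N(A)$ is the set of vertices with a neighbour in $A$. Our lower bounds on $t_k$ use a weighted form of the no-homomorphism lemma of Albertson and Collins \cite{AC}.

\begin{lemma}\label{nohom}
Suppose that $\Gamma$ has a homomorphism to a vertex-transitive graph $G$. For every probability measure on $V(\Gamma)$, some $k$-colourable induced subgraph of $\Gamma$ has measure at least $1-t_k(G)$. In particular, $t_k(G)\geq1/|\Gamma|$ if $\chi(\Gamma)>k$.
\end{lemma}

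\begin{proof}
Apply a uniformly random automorphism to a largest $k$-colourable set of $G$, and take the preimage in $\Gamma$. Each vertex of $\Gamma$ belongs to it with probability $1-t_k(G)$.
\end{proof}

Theorems \ref{harm}, \ref{two} and \ref{three} are proved in Sections 2, 3 and 4, which can be read independently. Section 5 treats products of several factors and lists what remains open.

\section{Proof of Theorem \ref{harm}}

We begin with a two-colour form of the neighbourhood inequality used in \cite{Zhang}. A vertex that is adjacent to only one of the two colours is charged half.

\begin{lemma}\label{replace}
Let $G$ be vertex-transitive and $t=t_2(G)$. If $A_0,A_1$ are disjoint independent sets with union $A$, then
\[t|A|\leq\frac{1-t}2\bigl(|N(A_0)\setminus A|+|N(A_1)\setminus A|\bigr).\]
\end{lemma}

\begin{proof}
Take the two colour classes of a largest induced bipartite subgraph, apply a random automorphism, and order the classes at random. This gives a pair $(B_0,B_1)$ in which each $B_c$ contains each vertex with probability $(1-t)/2$. The sets
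\[A_c\cup\bigl(B_c\setminus(A\cup N(A_c))\bigr),\qquad c=0,1,\]
are disjoint and independent, so their total size is at most $|B_0|+|B_1|$. Taking expectations,
\[|A|\leq(1-t)|A|+\frac{1-t}2\sum_{c=0,1}|N(A_c)\setminus A|.\qedhere\]
\end{proof}

Fix a proper colouring, with colours $0$ and $1$, of a largest induced bipartite subgraph of $G\times H$. Let $Z$ be the set of uncoloured vertices. The \emph{rows} are the sets $\{a\}\times V(H)$, regarded as copies of $H$. The \emph{columns} are the sets $V(G)\times\{x\}$, regarded as copies of $G$. For a vertex $p$ of the product, let $h(p)$ be the set of colours on its row neighbours and $g(p)$ the set of colours on its column neighbours. Every row neighbour of $p$ is adjacent in $G\times H$ to every column neighbour of $p$. Therefore
\begin{equation}\label{disj}
g(p)\cap h(p)=\emptyset.
\end{equation}

We split each colour class in the way that Zhang \cite{Zhang}, following Borg, splits an independent set:
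\[X_c=\{p\text{ of colour }c: c\notin h(p)\},\qquad
Y_c=\{p\text{ of colour }c: c\in h(p)\}.\]
Then $X_c$ is independent in every row, and $Y_c$ is independent in every column by \eqref{disj}. Put $X=X_0\cup X_1$ and $Y=Y_0\cup Y_1$. With two colours, $X$ may have row neighbours in $Y$, and $Y$ may have column neighbours in $X$. To control these, define
\[E=\{p\notin Z:g(p)=\emptyset\},\qquad F=\{p\notin Z:h(p)=\emptyset\}.\]
Every column neighbour $q$ of a vertex of $E$ lies in $Z$ and has $g(q)\neq\emptyset$. In a regular graph of positive degree, each set has at least as many neighbours as elements. Applying this in the columns to $E$, and in the rows to $F$, we obtain
\begin{equation}\label{hall}
|E|\leq|\{p\in Z:g(p)\neq\emptyset\}|,\qquad
|F|\leq|\{p\in Z:h(p)\neq\emptyset\}|.
\end{equation}

Count the pairs $(p,c)$ such that $p\notin X$ and $p$ has a row neighbour $q\in X_c$. A vertex $p\in Z$ is in at most $|h(p)|$ such pairs. Suppose that $p\in Y_d$. Then $d\in h(q)$ and $c\notin h(q)$, so $c\neq d$. Hence $p$ is in only one pair, $h(p)=\{0,1\}$, and $p\in E$ by \eqref{disj}. By \eqref{disj} and \eqref{hall}, the number of pairs is at most
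\[\sum_{p\in Z}|h(p)|+|E|\leq\sum_{p\in Z}\bigl(|h(p)|+|g(p)|\bigr)\leq2|Z|.\]
Summing Lemma \ref{replace} over the rows gives
\begin{equation}\label{Xbound}
t_2(H)\,|X|\leq(1-t_2(H))\,|Z|.
\end{equation}

Next count the pairs $(p,c)$ such that $p\notin Y$ and $p$ has a column neighbour $q\in Y_c$. A vertex $p\in Z$ is in at most $|g(p)|$ of them. Suppose that $p\in X_d$. Then $d\in g(q)$ and $c\notin g(q)$, so again $c\neq d$. Moreover $d\notin h(p)$ by definition, and $c\notin h(p)$ because $c\in g(p)$. Hence $p\in F$. There are thus at most $\sum_{p\in Z}|g(p)|+|F|\leq2|Z|$ pairs, and Lemma \ref{replace} in the columns gives
\begin{equation}\label{Ybound}
t_2(G)\,|Y|\leq(1-t_2(G))\,|Z|.
\end{equation}

Since $X\cup Y\neq\emptyset$, inequalities \eqref{Xbound} and \eqref{Ybound} show that $Z\neq\emptyset$ and that
\[\frac1{t_2(G\times H)}-1=\frac{|X|+|Y|}{|Z|}
\leq\Bigl(\frac1{t_2(H)}-1\Bigr)+\Bigl(\frac1{t_2(G)}-1\Bigr).\]
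This proves the theorem.\qed

\section{Proof of Theorem \ref{two}}

Write $\ell=2m+1$. Let $T$ be the graph consisting of a path $v_0v_1\cdots v_m$, a loop at $v_m$, and a pendant vertex $u_j$ attached to each $v_j$. Let $\mu$ be the probability measure on $V(T)$ for which $\mu(u_j)=\mu(v_j)$ is proportional to $4^j$. The graph $G$ will be a subgraph of a high direct power $T^N$. We first colour $T\times C_\ell$.

\begin{lemma}\label{comb}
There is a proper partial $2$-colouring of $T\times C_\ell$ in which the number $r(z)$ of uncoloured vertices in the row of $z$ satisfies
\[r(u_j)=0\ \ (0\leq j\leq m),\qquad r(v_0)=1,\qquad r(v_j)=2\ \ (1\leq j\leq m).\]
In particular, $\sum_z\mu(z)r(z)=1-\mu(v_0)<1$.
\end{lemma}

\begin{proof}
Label $C_\ell$ by $-m,\dots,m$ in cyclic order, and use the colours $\pm1$. Give $(v_j,x)$ the colour $(-1)^x$ if $|x|<j$ and the colour $(-1)^{j+1}$ if $|x|>j$. Leave it uncoloured if $|x|=j$.

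The row of $v_m$ is a proper partial colouring of $C_\ell$, so the loop causes no conflict. Let $xy\in E(C_\ell)$, and suppose that $(v_j,x)$ and $(v_{j+1},y)$ are both coloured. If $|x|<j$, then $y=x\pm1$ and the colours are $(-1)^x$ and $(-1)^y$. If $|x|>j$, then $|y|>j+1$ or $|y|=j$, and in both cases the colours are $(-1)^{j+1}$ and $(-1)^j$. So they always differ.

Finally, let $y,y'$ be the two neighbours of $x$ in $C_\ell$. If $(v_j,y)$ and $(v_j,y')$ are both coloured, they have the same colour. This is clear when $|y|$ and $|y'|$ are on the same side of $j$, and otherwise $\{|y|,|y'|\}=\{j-1,j+1\}$. Hence a colour is available for every $(u_j,x)$.
\end{proof}

Next we show that the powers of $T$ are far from bipartite, uniformly in $m$. Define an auxiliary graph $P$ on $V(T)$ by joining $u_j$ to $v_i$ whenever $v_iv_j\in E(T)$, including the case $i=j=m$. For each edge $uv$ of $P$, where $u$ is the pendant vertex of $T$, we have
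\begin{equation}\label{dom}
N_T(u)\subseteq N_T(v).
\end{equation}
The graph $P$ is a path, along which the indices read $0,1,\dots,m,m,\dots,1,0$. Split its edges alternately into matchings $M_1$ and $M_2$. For $s=1,2$, let $\mathcal P_s$ be the partition of $V(T)$ into the edges of $M_s$ and singletons. Let $E_s$ be conditional expectation with respect to $\mathcal P_s$ in $L^2(\mu)$.

\begin{lemma}\label{gap}
If $g$ has mean zero, then $\|E_1E_2g\|\leq\frac{15}{16}\|g\|$.
\end{lemma}

\begin{proof}
For an edge $e$ of $P$, let $w(e)$ be the smaller of the masses of its ends, and let $\Delta(e)$ be the absolute difference of $g$ across it. Fix a vertex $o$ of index $m$. If $e_0,e_1,\dots$ are the edges of $P$ leading from $z$ to $o$, then $w(e_s)=4^s\mu(z)$. By the Cauchy--Schwarz inequality,
\[\mu(z)(g(z)-g(o))^2\leq2\mu(z)\sum_s2^s\Delta(e_s)^2=2\sum_s2^{-s}w(e_s)\Delta(e_s)^2.\]
For a given edge $e$ and a given $s$, at most one $z$ has $e_s=e$. Summing over $z$ gives
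\[\|g\|^2\leq4\sum_ew(e)\Delta(e)^2\leq8\bigl(\|g-E_1g\|^2+\|g-E_2g\|^2\bigr).\]
The second inequality holds because an edge with end masses $a,b$ contributes $\frac{ab}{a+b}\Delta(e)^2$ to the bracket. Apply this to $g'=E_2g$ in place of $g$. We get $\|g'-E_1g'\|^2\geq\|g'\|^2/8$, so $\|E_1g'\|^2\leq\frac78\|g\|^2$. Finally, $\frac78<(\frac{15}{16})^2$.
\end{proof}

The next proof uses correlation as in Kleitman's bound \cite{Kleitman} for unions of intersecting families. We need Harris's inequality \cite{Harris}: two increasing events in a product of two-point probability spaces are nonnegatively correlated.

\begin{lemma}\label{far}
For every $N$, the union of two independent sets of $T^N$ has $\mu^N$-measure at most $1-10^{-4}$.
\end{lemma}

\begin{proof}
We may take both sets $J_0,J_1$ to be maximal, allowing them to overlap. Let $t=1-\mu^N(J_0\cup J_1)$. Exchanging $u_j$ with $v_j$, for all $j$ and in all coordinates, preserves the measure and sends each word to a neighbour. Hence $\mu^N(J_c)\leq\frac12$, and it follows that
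\[\tfrac12-t\leq\mu^N(J_0)\leq\tfrac12,\qquad\mu^N(J_0\cap J_1)\leq t.\]

By \eqref{dom} and maximality, both sets are closed under replacing a letter $v$ by $u$ when $uv$ is an edge of $P$ as in \eqref{dom}. Fix $s\in\{1,2\}$. On each cell of the product partition $\mathcal P_s^N$, the two sets are therefore monotone in the same direction. Let $p_0,p_1$ be their conditional measures on a random cell. Harris's inequality gives $\mathbb E[p_0p_1]\leq t$. Also, $1-p_0$ is at most $p_1$ plus the conditional measure of the complement of $J_0\cup J_1$. For the indicator $f$ of $J_0$ we obtain
\[\|f-E_s^{\otimes N}f\|^2=\mathbb E[p_0(1-p_0)]\leq2t.\]
Since $E_1^{\otimes N}$ is a contraction, $\|f-(E_1E_2)^{\otimes N}f\|\leq2\sqrt{2t}$.

The operator $E_1E_2$ fixes constants and preserves their orthogonal complement. By Lemma \ref{gap}, its tensor power has norm at most $15/16$ on functions of mean zero. Thus $\frac1{16}\sqrt{\Var f}\leq2\sqrt{2t}$, and so
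\[\tfrac14-t^2\leq\Var f\leq2048\,t.\]
This forces $t\geq10^{-4}$.
\end{proof}

We now define $G$. Obtain a measure $\nu$ from $\mu$ by moving mass $\delta$ along each edge of $P$, from its $u$-end to its $v$-end. By Lemma \ref{comb}, we can choose a rational $\delta>0$ so small that $\nu$ is positive and $\sum_z\nu(z)r(z)<1$. Let $N$ be such that all the numbers $N\nu(z)$ are integers. Let $G_N$ be the subgraph of $T^N$ induced by the words in which each letter $z$ occurs exactly $N\nu(z)$ times. It has no loops, and permutations of the coordinates act transitively on it.

Projection to the first coordinate is a homomorphism $G_N\to T$ that sends the uniform measure to $\nu$. Pulling back the colouring of Lemma \ref{comb} gives
\[t_2(G_N\times C_\ell)\leq\frac1\ell\sum_z\nu(z)r(z)<\frac1\ell=t_2(C_\ell).\]

It remains to bound $t_2(G_N)$. Let $\Gamma_N$ be the subgraph of $T^N$ induced by the words in which the frequency of each letter $z$ is within $\delta/(2m+2)$ of $\mu(z)$. Then $\mu^N(\Gamma_N)\to1$. Take a word of $\Gamma_N$. Since $P$ is a path, a unique integer flow on $P$ turns its letter counts into $N\nu$. The flow on an edge, directed from the $u$-end to the $v$-end, differs from $\delta N$ by at most $(2m+1)\delta N/(2m+2)$, so it is positive. The word can therefore be turned into a vertex of $G_N$ using only replacements of $u$ by $v$ along edges of $P$. Choose one such vertex for each word. By \eqref{dom}, this is a homomorphism $\Gamma_N\to G_N$. Lemmas \ref{nohom} and \ref{far} now yield
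\[(1-t_2(G_N))\,\mu^N(\Gamma_N)\leq1-10^{-4}.\]
As $1/\ell<10^{-4}$, we have $t_2(G_N)>1/\ell$ for all large admissible $N$.\qed

\section{Proof of Theorem \ref{three}}

Let $w(G)$ be the least value of $|C|/|G|$ over all partitions $V(G)=L\cup R\cup C$ in which $L$ is independent and $N(R)\subseteq L$. Our colourings of products all come from the following observation.

\begin{lemma}\label{product}
For $k\geq2$ and all graphs $G$ and $H$, we have $t_k(G\times H)\leq w(G)\,t_{k-1}(H)$.
\end{lemma}

\begin{proof}
Give $L\times V(H)$ the colour $k$ and $R\times V(H)$ the colour $1$. On $C\times V(H)$, lift an optimal partial colouring of $H$ with the colours $1,\dots,k-1$.
\end{proof}

We need a graph $G$ with $w(G)$ small and $t_k(G)$ not too small, and a graph $H$ for which a $k$-th colour is of limited use. The first is built from a Borsuk graph, a construction going back to Erd\H{o}s and Hajnal \cite{EH}. We use the Lusternik--Schnirelmann theorem: if $k$ closed sets cover $S^{k-1}$, then one of them contains two antipodal points (see \cite{Matousek}).

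\begin{lemma}\label{first}
For $k\geq3$ there is a constant $K_0$ such that, for all sufficiently small $\varepsilon>0$, some vertex-transitive graph $G$ has
\[t_k(G)\geq\varepsilon^{k-1}/K_0\qquad\text{and}\qquad w(G)\leq K_0\varepsilon.\]
\end{lemma}

\begin{proof}
All constants depend only on $k$. Let $V(\Gamma)$ be a maximal subset of the unit sphere $S^{k-1}$ with pairwise Euclidean distances greater than $\varepsilon$. Join $x$ and $y$ when $\|x+y\|\leq2\varepsilon$. By comparing volumes, $|\Gamma|=O(\varepsilon^{1-k})$ and the degrees are bounded by a constant $\Delta$. In any $k$-colouring of $\Gamma$, the closed $\varepsilon$-neighbourhoods of the colour classes cover the sphere. One of them contains an antipodal pair, which gives a monochromatic edge. So $\chi(\Gamma)>k$.

For a unit vector $z$, let $S_z$ be the set of vertices $x$ with $|\langle x,z\rangle|\leq\varepsilon$. The sign of $\langle x,z\rangle$ properly colours $\Gamma-S_z$. For uniformly random $z$, a given vertex lies in $S_z$ with probability at most $K_1\varepsilon$. By the law of large numbers, for large $M$ there are sets $S_1,\dots,S_M$ and proper colourings $\kappa_i:V(\Gamma)\setminus S_i\to\{0,1\}$ such that every vertex lies in at most $s=\lfloor2K_1\varepsilon M\rfloor$ of the sets. Enlarge the sets so that every vertex lies in exactly $s$ of them. Each vertex then lies in $S_i\cup N(S_i)$ for at most $s'=(\Delta+1)s$ indices $i$. For small $\varepsilon$ we have $s'<M$.

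The vertices of $G$ are the pairs $(A,B)$ of disjoint subsets of $\Omega=[M]\times\{0,1\}$ with $|A|=M-s$ and $|B|=M-s'$. Join $(A,B)$ and $(A',B')$ when
\[A\cap A'=\emptyset,\qquad B\subseteq A',\qquad B'\subseteq A.\]
Permutations of $\Omega$ act transitively on $G$. Send $x\in V(\Gamma)$ to $(A_x,B_x)$, where
\[A_x=\{(i,\kappa_i(x)):x\notin S_i\}\]
and $B_x$ is any subset of size $M-s'$ of $\{(i,1-\kappa_i(x)):x\notin S_i\cup N(S_i)\}$. This is a homomorphism, so $t_k(G)\geq1/|\Gamma|$ by Lemma \ref{nohom}.

Finally, fix $\omega\in\Omega$ and take $L=\{(A,B):\omega\in A\}$ and $R=\{(A,B):\omega\in B\}$. Then $L$ is independent and $N(R)\subseteq L$. Hence
\[w(G)\leq\frac{s+s'}{2M}\leq(\Delta+2)K_1\varepsilon.\qedhere\]
\end{proof}

For $N,q\geq2$, the second factor $H(N,q)$ is defined as follows. Its vertices are the words of length $N$ over $[q]\cup\{*\}$ that contain exactly one $*$. Two words are adjacent if there is no position in which they carry the same element of $[q]$. This graph is vertex-transitive, since we may permute the positions and, separately in each position, the elements of $[q]$. Colouring a word by its first letter shows that
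\begin{equation}\label{narrow}
t_q(H(N,q))\leq1/N.
\end{equation}

For $q\geq3$, one further colour improves this by at most a constant factor. The dichotomy in the proof is a simple case of the structure of colourings of powers of $K_q$ studied by Brakensiek and Guruswami \cite{BG}.

\begin{lemma}\label{bigq}
If $q\geq3$, then $t_{q+1}(H(N,q))\geq1/(q^2N)$.
\end{lemma}

\begin{proof}
View $K_q\times K_q$ as a grid of cells $(a,c)$, with rows indexed by $a$. Each independent set lies in a row or a column. Given a proper $(q+1)$-colouring, choose such a line for each colour. These $q+1$ lines cover the grid, so they include all rows or all columns. In the first case, each row uses only its own colour and the one remaining colour. Then every row has a repeated colour, and at most one column has a repeated colour. We call this \emph{row type}. In the second case the transposed statement holds, and we speak of \emph{column type}. Changing a single cell in a colouring of row type leaves at least $q-1\geq2$ rows with a repeated colour. Hence two proper colourings that differ in one cell have the same type.

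Let $\Gamma$ be the subgraph of $H(N,q)$ induced by the words $a^{i-1}*c^{N-i}$, where $a,c\in[q]$ and $i\in[N]$. The words with parameters $(i,a,c)$ and $(i',a',c')$ are adjacent whenever $|i-i'|\leq1$, $a\neq a'$ and $c\neq c'$. A proper $(q+1)$-colouring of $\Gamma$ would thus give proper colourings $f_1,\dots,f_N$ of the grid. Moreover, any colouring that agrees in each cell with $f_i$ or with $f_{i+1}$ would be proper. Changing one cell at a time, we see that all the $f_i$ would have the same type. But $f_1$ is constant on columns and $f_N$ is constant on rows, a contradiction. So $\chi(\Gamma)>q+1$, and Lemma \ref{nohom} applies.
\end{proof}

The case $q=2$ needs a different argument. A bound of order $N^{-2}$ would not be enough for the theorem, and we must gain an unbounded factor over it. We attach a winding number to each antipodal path of the cube, in the spirit of the parity arguments for $3$-colourings in \cite{ES,Payan}. We then apply the method of Kahn, Kalai and Linial \cite{KKL} to its sign.

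Recall some standard facts about a function $F:\{0,1\}^n\to\{-1,1\}$ under the uniform measure (see \cite{OD}). The influence $\Inf_j$ is the probability that changing coordinate $j$ changes $F$. The Fourier coefficients satisfy $\sum_S\widehat F(S)^2=1$ and
\begin{equation}\label{fourier}
\sum_S|S|\,\widehat F(S)^2=\sum_j\Inf_j,\qquad
\sum_{S\ni j}3^{-|S|}\widehat F(S)^2\leq\Inf_j^{3/2}.
\end{equation}
The last inequality is Bonami's inequality $\|T_{1/\sqrt3}\,g\|_2\leq\|g\|_{4/3}$ for the noise operator, applied to $g(x)=(F(x)-F(x^j))/2$. Here $x^j$ is $x$ with coordinate $j$ changed.

\begin{lemma}\label{cube}
For all sufficiently large $N$,
\[t_3(H(N,2))\geq\frac{\log_3N}{64N^2}.\]
\end{lemma}

\begin{proof}
Identify the vertices of $H(N,2)$ with the edges of the cube $\{0,1\}^N$, the position of $*$ being the direction of the edge. Write $\bar e$ for the edge antipodal to $e$. Then $e$ is adjacent to $\bar e$ in $H(N,2)$, and $e$ is adjacent to $\bar e'$ whenever the cube edges $e$ and $e'$ share an end.

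Fix a proper partial $3$-colouring $f$ that leaves a proportion $t$ uncoloured. Call $e$ \emph{clean} if both $e$ and $\bar e$ are coloured. Let $\varepsilon_i$ be the proportion of edges of direction $i$ that are not clean, and number the directions so that $\varepsilon_1\geq\dots\geq\varepsilon_N$. Put $\eta=\sum_i\varepsilon_i$. Then
\begin{equation}\label{eta}
\eta\leq2tN,\qquad i\varepsilon_i\leq\eta.
\end{equation}

\emph{Step 1: winding numbers.}
Identify the pairs
\[(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2),\]
in this order, with $\mathbb Z_6$. For clean $e$, let $\varphi(e)\in\mathbb Z_6$ be the pair $(f(e),f(\bar e))$. Then $\varphi(\bar e)=\varphi(e)+3$. If clean edges $e,e'$ share an end, then $f(e)\neq f(\bar e')$ and $f(e')\neq f(\bar e)$. It follows that $\varphi(e')-\varphi(e)$ is represented by an integer $d(e,e')\in\{-1,0,1\}$. We have $d(e',e)=-d(e,e')$ and $d(\bar e,\bar e')=d(e,e')$. The sum of $d$ around a cyclic sequence of at most five clean edges, in which consecutive edges meet, is zero, because it is divisible by $6$.

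For a vertex $x$ of the cube and an ordering $\pi$ of $[N]$, let $\gamma(x,\pi)$ be the path that starts at $x$ and changes the coordinates in the order $\pi$. Call it clean if all its edges $e_1,\dots,e_N$ are clean. In this case put $e_0=\bar e_N$ and $e_{N+1}=\bar e_1$, and define
\[W(x,\pi)=\sum_{r=1}^Nd(e_r,e_{r+1}).\]
Then $W\equiv3\pmod6$, so $W\neq0$. The following hold whenever the paths involved are clean.
\begin{enumerate}
\item[(a)] Reversing $\pi$ changes the sign of $W$. Indeed, the new path has edges $\bar e_N,\dots,\bar e_1$. In particular, it is clean if and only if the old one is.
\item[(b)] $W(x,i\sigma)=W(x^i,\sigma i)$ for each ordering $\sigma$ of $[N]\setminus\{i\}$. Indeed, the second path has edges $e_2,\dots,e_N,\bar e_1$.
\item[(c)] Exchanging two consecutive entries of $\pi$ preserves $W$. Indeed, this replaces two sides $e_r,e_{r+1}$ of a square by the other sides $e'_r,e'_{r+1}$, and $d$ sums to zero around each of
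\[(e_{r-1},e_r,e'_r),\qquad(e_r,e_{r+1},e'_{r+1},e'_r),\qquad(e_{r+1},e_{r+2},e'_{r+1}).\]
\end{enumerate}

\emph{Step 2: a Boolean function.}
For $b\in\{0,1\}^N$, build an ordering $\pi_b$ by inserting $1,2,\dots,N$ in turn, placing $i$ at the left end if $b_i=0$ and at the right end if $b_i=1$. Complementing all bits of $b$ reverses $\pi_b$. Define $F$ on $\{0,1\}^{2N}$ by
\[
F(x,b)=\begin{cases}
\operatorname{sign}W(x,\pi_b)&\text{if $\gamma(x,\pi_b)$ is clean},\\
(-1)^{b_1}&\text{otherwise}.
\end{cases}
\]
By (a), complementing $b$ negates $F$. Thus every $S$ with $\widehat F(S)\neq0$ contains one of the coordinates $b_1,\dots,b_N$.

We estimate the influences with $b$ fixed and $x$ uniformly random. Each edge mentioned below is then uniform among the edges of its direction.

Changing $b_i$ moves $i$ across the block formed by $1,\dots,i-1$. This is a sequence of exchanges as in (c). In directions other than $i$, the intermediate paths use only edges of the initial and final paths. Altogether they use $i$ edges of direction $i$. If all these edges are clean, then $F$ does not change. By \eqref{eta},
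\begin{equation}\label{infb}
\Inf_{b_i}\leq2\eta+i\varepsilon_i\leq3\eta.
\end{equation}

To pass from $\gamma(x,\pi_b)$ to $\gamma(x^i,\pi_b)$, move $i$ to the front by exchanges, apply (b), and move $i$ from the end back to its original position. Again the edges of directions other than $i$ all belong to the initial or the final path. At most $N+1$ edges of direction $i$ are used. Hence
\begin{equation}\label{infx}
\Inf_{x_i}\leq2\eta+(N+1)\varepsilon_i.
\end{equation}

\emph{Step 3: the Fourier estimate.}
Put $D=N\eta$. By \eqref{infb} and \eqref{infx}, the sum of all influences is at most $7D$. In particular $D>0$, since $F$ is not constant. By the first part of \eqref{fourier}, the sets of size at most $14D$ carry at least half of the Fourier weight. Each contributing set contains some $b_i$, so the second part of \eqref{fourier} and \eqref{infb} give
\[\frac12\leq3^{14D}\sum_{i=1}^N\Inf_{b_i}^{3/2}\leq3^{14D}(3D)^{3/2}N^{-1/2}.\]
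If $D\leq\frac1{32}\log_3N$, the right side is $O(N^{-1/16}(\log N)^{3/2})$, which is impossible for large $N$. Therefore $D>\frac1{32}\log_3N$. Since $D\leq2tN^2$ by \eqref{eta}, the lemma follows.
\end{proof}

We can now finish the proof. Let $N$ be large, let $H=H(N,k-1)$, and take $G$ from Lemma \ref{first}. By Lemma \ref{product} and \eqref{narrow},
\[t_k(G\times H)\leq K_0\varepsilon/N.\]
Below, $c>0$ is a constant depending only on $k$.

\emph{Case 1: $k=3$.} Choose $\varepsilon=\sqrt{\log N}/N$. By Lemmas \ref{first} and \ref{cube}, both $t_3(G)$ and $t_3(H)$ are at least $\tau=c\log N/N^2$. On the other hand,
\[t_3(G\times H)\leq\frac{K_0\sqrt{\log N}}{N^2}=O\Bigl(\frac{\tau}{\sqrt{\log(1/\tau)}}\Bigr).\]

\emph{Case 2: $k\geq4$.} Choose $\varepsilon=N^{-1/(k-1)}$. By Lemmas \ref{first} and \ref{bigq}, both $t_k(G)$ and $t_k(H)$ are at least $\tau=c/N$. On the other hand,
\[t_k(G\times H)\leq K_0N^{-k/(k-1)}=O(\tau^{k/(k-1)}).\]
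This proves Theorem \ref{three}, and with it Theorem \ref{main}.\qed

\section{Concluding Remarks}

A direct product of non-bipartite vertex-transitive graphs is again non-bipartite and vertex-transitive. Theorem \ref{harm} therefore extends by induction to any number of factors.

\begin{corollary}
If $G_1,\dots,G_n$ are vertex-transitive and not bipartite, then
\[\frac1{t_2(G_1\times\dots\times G_n)}-1\leq\sum_{i=1}^n\Bigl(\frac1{t_2(G_i)}-1\Bigr).\]
\end{corollary}

Two questions are not settled here. First, we have not determined $c_2$. The saving in Theorem \ref{two} is very small, and we do not claim that the lower bound $1/2$ is sharp.

Second, Theorem \ref{three} excludes a linear quantitative form of Theorem \ref{es}, but it does not exclude a weaker one. In particular, it does not refute the case $k=3$ of \v{S}pacapan's conjecture, $t_3(G\times H)\geq t_3(G)t_3(H)$. Lemma \ref{product} cannot do so, because $w(G)\geq t_3(G)$ and $t_2(H)\geq t_3(H)$.

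\end{document}
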